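\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\C\relax
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
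\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title[A first moment proof for the CLE gasket measure]{A first moment proof of the Minkowski content construction of the CLE gasket measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Yuan proved that the conformally covariant measure on the gasket of a $\CLE_\kappa$, $\kappa\in(8/3,8)$, is the almost sure limit of renormalized box counts, neighborhood areas, and covering numbers for the geodesic and resistance metrics. We give a shorter proof, for all of these approximations and all gaskets of the nested ensemble. It rests on a one-point estimate and on the independence obtained by removing the loops that meet a grid. It involves no multichordal CLE and no multi-point estimates, and it gives a polynomial rate of convergence.
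\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview}

For $\kappa\in(8/3,8)$, the conformal loop ensemble $\CLE_\kappa$ is a conformally invariant random collection of non-crossing loops in a simply connected domain \cite{She09,SW12}. The points that lie inside none of the loops form its \emph{gasket}, also called its carpet when $\kappa\le4$. A disc of radius $r$ meets the gasket with probability of order $r^\alpha$ \cite{SSW09}, where
\[
 \alpha=2-d,\qquad d=1+\frac2\kappa+\frac{3\kappa}{32},
\]
and $d$ is the dimension of the gasket. We will use that $0<\alpha<1/7$ and $\alpha<1-\kappa/8$.

Miller and Schoug \cite{MS} used Liouville quantum gravity to construct a measure on the gasket, and characterized it by conformal covariance and a Markov property. Miller and Yuan \cite{MY26} then showed that this measure can be recovered by counting boxes or balls. Their theorem is the CLE counterpart of the theorem of Lawler and Rezaei \cite{LR15} on the Minkowski content of SLE. For $\kappa=6$ it identifies the measure with the percolation cluster measure of Garban, Pete and Schramm \cite{GPS13}.

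The proof in \cite{MY26} cuts the loops into strands. What remains unexplored is then a multichordal CLE, whose marked points and link patterns are controlled by the separation, resampling and independence across scales results of \cite{AMYa}. With these tools the authors prove $n$-point estimates and lower bounds for the measure. They compare the approximations with the measure up to constants, show that the optimal constants agree along subsequences, and finally remove the subsequences and strengthen the mode of convergence.

The proof given here omits all of these steps. Its basic operation is to remove complete loops, which leaves ordinary CLEs behind. From \cite{AMYa} we take only the qualitative fact that an ordinary CLE depends continuously on its domain. We use no lemma of \cite{MY26}, and we do not reprove the higher moment bounds obtained there.

Several of our ingredients have precedents. That the theorem is a law of large numbers is explained in \cite{MY26}. Computing the conditional mean of the measure from conformal radii is the idea behind the uniqueness theorem of \cite{MS}. CLE conditioned on a point being in the gasket was studied for $\kappa\le4$ in \cite{SWW17}. The use of distortion estimates to forget the domain goes back to \cite{KW16,MWW15}, and one-point estimates with a polynomial error are central in \cite{GPS13,LR15}, where they are combined with two-point estimates. The cutoff function in Lemma~\ref{le:local} is a standard device for resistance metrics; see \cite{BCK05}.

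\subsection{Main results}

Let $\Gamma$ be a nested $\CLE_\kappa$ in a simply connected domain $D\subsetneq\C$. A point is \emph{inside} a loop if the loop has nonzero winding number around it. The \emph{exterior gasket} consists of the points of $\ol D$ inside no loop, and its \emph{outer boundary} is $\partial D$. Each loop $\CL$ is the outer boundary of a further gasket, made of the points on or inside $\CL$ that are inside no loop nested in $\CL$. Given a gasket $\Upsilon$, we write $\mu$ for its measure from \cite{MS}. If the outer boundary is a loop, this is the sum of the measures in the components of its inside.

A \emph{$\delta$-square} is a closed square of side $\delta$ with corners in $\delta\Z^2$. We write $z_Q$ for the center of a square $Q$, and $sQ$ for its dilation by $s$ about $z_Q$. Let $\CS$ be the set of all $2^{-k}$-squares contained in $D$, $k\in\N$. For $B\in\CS$, the five approximations of \cite{MY26} are as follows. In the first two, $\delta$ is restricted to the values $2^{-k}$.
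\begin{enumerate}[(i)]
\item\label{it:box} $\mu_\delta(B)=\delta^d\,\#\{\delta\text{-squares }Q\subseteq B: Q\cap\Upsilon\ne\varnothing\}$.
\item\label{it:gps} $\mu_\delta(B)=\delta^d\,\#\{\delta\text{-squares }Q\subseteq B: 2Q\cap\Upsilon\ne\varnothing\}$.
\item\label{it:mink} $\mu_\delta(B)=\delta^{d-2}\leb\{z:\dist(z,B\cap\Upsilon)<\delta\}$.
\item\label{it:geo} $\mu_\delta(B)=\delta^dN_\delta(B)$. Here $N_\delta(A)$ is the least number of balls of radius $\delta^\beta$ in $(\Upsilon,\Fd)$ that cover $A\cap\Upsilon$, where $\Fd$ is the geodesic metric \cite{MYa,MT} and $\beta>0$ is its scaling exponent.
\item\label{it:res} The same, with $\Fd$ the resistance metric \cite{MYb} and $\beta>0$ its scaling exponent.
\end{enumerate}
As in \cite{MY26}, the last two are considered when the metric has been constructed, that is, for $\kappa\ne4$ in \eqref{it:geo} and for $\kappa>4$ in \eqref{it:res}.

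\begin{theorem}\label{th:main}
For each of \eqref{it:box}--\eqref{it:res} there is a constant $c\in(0,\infty)$, depending only on $\kappa$ and on the approximation, such that almost surely, for every gasket of $\Gamma$ and every $B\in\CS$,
\[
 \lim_{\delta\to0}\mu_\delta(B)=c\,\mu(B).
\]
Moreover, there is a deterministic $\sigma>0$ such that the error is almost surely $O(\delta^\sigma)$ along $\delta=2^{-k}$.
\end{theorem}

The first assertion is \cite[Theorem~1.2]{MY26}. We deduce the theorem from two statements about general local statistics. Write $B_r=B(0,r)$ for Euclidean discs, and $\Gamma|_W$ for the loops and strands of $\Gamma$ in a set $W$. An \emph{observable} is a bounded measurable function $F$ of $(\Gamma|_{B_3},\Upsilon\cap B_3)$ that vanishes when $\Upsilon\cap B_3=\varnothing$. We denote by $\CR(D)$ the conformal radius of $D$ seen from $0$, and we set $\rad(D)=\dist(0,\partial D)$.

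\begin{proposition}\label{pr:onepoint}
There are $\eta,C>0$ and a linear functional $\nu$ on observables such that, for the exterior gasket of a $\CLE_\kappa$ in any $D\supseteq B_3$,
\[
 \bigl|\CR(D)^\alpha\,\E_D[F]-\nu(F)\bigr|\le C\|F\|_\infty\rad(D)^{-\eta}.
\]
\end{proposition}

For a $\delta$-square $Q$, let $F_Q$ be the value of $F$ on the image of $(\Gamma,\Upsilon)$ under $z\mapsto(z-z_Q)/\delta$. For a union $A$ of $\delta$-squares, let
\[
 S_\delta(F,A)=\delta^d\sum_{Q\subseteq A}F_Q .
\]
We fix the multiplicative constant in $\mu$ by \eqref{eq:intensity} below.

\begin{proposition}\label{pr:lln}
Let $\gamma=\eta/2$. Let $\Upsilon$ be the exterior gasket, or the gasket of the $n$th loop around a fixed point, and let $Z$ be its outer boundary. For each compact $K\subseteq D$ there is an almost surely finite $C=C(Z,K)$ such that
\[
 \E\bigl[\,|S_\delta(F,A)-\nu(F)\mu(A)|\bigm|Z\,\bigr]\le C\|F\|_\infty\delta^\gamma
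\]
for all observables $F$, all $\delta<1\wedge\frac13\dist(K,\partial D)$, and all unions $A\subseteq K$ of $\delta$-squares.
\end{proposition}

\subsection*{Outline}

Section~\ref{se:prelim} lists the results that we quote. Section~\ref{se:onepoint} proves Proposition~\ref{pr:onepoint}, and Section~\ref{se:convergence} proves Proposition~\ref{pr:lln} and Theorem~\ref{th:main}.

The main idea is to remove the loops that meet a grid of mesh $\sqrt\delta$. The configurations left in different cells are independent. Since $F$ is bounded, merely counting the pairs of $\delta$-squares in a common cell bounds the conditional variance by $O(\delta^{1-2\alpha})$. This is small because the gasket has dimension larger than $3/2$. Only the conditional mean remains, and Proposition~\ref{pr:onepoint} identifies it with $\nu(F)$ times the conditional mean of $\mu$.

To treat covering numbers, we split $B$ into blocks that are larger than the balls by a small power of $\delta$, and view the covering number of a block as an observable. The constant $\nu(F)$ then depends on the block size. It converges because two different block sizes describe the same covering number.

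\subsection*{Notation}

We write $a\lesssim b$ or $a=O(b)$ when $|a|/b$ is bounded, and $a\asymp b$ when $a\lesssim b\lesssim a$. Implicit constants may depend on $\kappa$ and on the exponents that have been fixed. In Section~\ref{se:convergence} they may also depend on $Z$ and $K$, and in almost sure bounds they may be random. For probability measures, $\|\pi-\pi'\|=\sup_{0\le g\le1}|\pi(g)-\pi'(g)|$.

\section{Preliminaries}\label{se:prelim}

We recall the facts about CLE and its measure in Section~\ref{se:cle}, those about single loops in Section~\ref{se:sle}, and those about the metrics in Section~\ref{se:metrics}.

\subsection{Conformal loop ensembles}\label{se:cle}

Let $\FD$ be the set of simply connected domains $D\subsetneq\C$ that contain $0$. We give it the Carath\'eodory topology, that is, locally uniform convergence of the conformal maps $\varphi\colon\D\to D$ with $\varphi(0)=0$ and $\varphi'(0)=\CR(D)$. By Koebe's theorems, $\rad\le\CR\le4\rad$, and the sets $\{a\le\CR\le b\}$ with $0<a<b$ are compact. If $O$ is an open set with simply connected components, $\CR(z,O)$ is the conformal radius from $z$ of the component containing $z$. Its gradient in $z$ is bounded by $4$.

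Let $\p_D$ be the law of a nested $\CLE_\kappa$ in $D$. Here and in Sections~\ref{se:sle} and~\ref{se:onepoint}, $\Upsilon$ is the exterior gasket and $H$ is the component of $D\setminus\Upsilon$ containing $0$.

\textbf{Restriction} \cite{SW12,GMQ21}. Let $U\subseteq D$ be open with simply connected components. Let $U^*$ be the open set obtained by removing from $U$ the outermost loops that meet $D\setminus U$, together with their insides. Given these loops, the configurations $\Gamma_V$ in the components $V$ of $U^*$ are independent with laws $\p_V$. In $V$, the set $\Upsilon$ agrees with the exterior gasket of $\Gamma_V$.

\textbf{The measure} \cite[Theorem~1.2 and Lemma~5.1]{MS}. The measure $\mu$ is determined by the outermost loops, and in each such $V$ it agrees with the measure of $\Gamma_V$. After multiplication by a constant, its intensity is
\begin{equation}\label{eq:intensity}
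 \E_D[\mu(dz)]=\CR(z,D)^{-\alpha}\,dz .
\end{equation}

\textbf{Hitting probability} \cite[Theorems~1 and~2]{SSW09}. Uniformly in $D\in\FD$ and $r\le\CR(D)$,
\begin{equation}\label{eq:ssw}
 \p_D[\rad(H)<r]=\p_D[\Upsilon\cap B_r\ne\varnothing]\asymp(r/\CR(D))^\alpha .
\end{equation}
Hence $\Phi(p)=\E_\D[\CR(H)^{-p}]$ is finite for $p<\alpha$ and tends to $\infty$ as $p\uparrow\alpha$.

\textbf{Continuity in the domain} \cite[Proposition~6.3]{AMYa}, with no marked points. If $D_n\to D$ in $\FD$ and $K\subseteq D$ is compact, then the law of $(\Gamma|_K,\Upsilon\cap K)$ under $\p_{D_n}$ converges in total variation to its law under $\p_D$.

\subsection{Loops near a point}\label{se:sle}

The following facts are used only in Lemma~\ref{le:onestep}. For $\kappa\le4$ and fixed $r\in(0,1)$, the two-arm estimate \cite[Proposition~3.2]{GNQ} gives
\begin{equation}\label{eq:twoarm}
 \p_\D[\text{an outermost loop meets both }B_\eps\text{ and }\partial B_r]\lesssim\eps^{1-\kappa/8}.
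\end{equation}

For $\kappa>4$ we use instead the branch of the exploration tree in $\D$ targeted at $0$, which is a radial $\SLE_\kappa(\kappa-6)$ \cite{She09,SSW09,MSW14}. Let $D_t$ be the unexplored component containing $0$, parameterized by $\CR(D_t)=e^{-t}$. The angle $\theta_t$ between the tip and the force point is a diffusion, started and reflected at $0$, which can leave $(0,2\pi)$ at either end. Let $T$ be its hitting time of $2\pi$.
\begin{enumerate}[(a)]
\item\label{it:renew} We have $D_T=H$. At a stopping time $\tau<T$ with $\theta_\tau=0$, the exploration starts afresh: the loops that have a point of $D_\tau$ on or inside them lie in $\ol{D_\tau}$ and form a $\CLE_\kappa$ in $D_\tau$.
\item\label{it:excursion} From any starting point, $\theta$ stays in $(0,2\pi)$ for time $t$ with probability $O(e^{-(1-\kappa/8)t})$. This is the one-point estimate for chordal $\SLE_\kappa$ \cite{Bef08}.
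\item\label{it:circuit} For each $r>0$, with positive probability the branch closes a circuit around $0$ within $B_r$ strictly before time $T$ \cite[Section~3]{MSW14}.
\end{enumerate}

\subsection{Geodesic and resistance metrics}\label{se:metrics}

This subsection is needed only for \eqref{it:geo} and \eqref{it:res}. We take the metrics and their basic properties from \cite{AMYb,MYa,MYb,MT}, with the conventions of \cite{MY26}. Thus for $\kappa>4$ the points of $\Upsilon$ are prime ends, and the components of the exterior gasket minus $\partial D$ are at infinite distance from each other. For $\kappa<4$ the metric is carried over from the whole plane by locality. (The construction in \cite{MYb}, which is needed even to state \eqref{it:res}, uses the volume bounds of \cite{MY26} but not its convergence theorem.)

\textbf{Internal distances.} For an open set $W\Subset D$ we define $\Fd^W\ge\Fd$ on pairs of points of $\Upsilon\cap W$, with $\inf\varnothing=\infty$. For the geodesic metric, $\Fd^W(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$ in $\Upsilon\cap W$.

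For the resistance metric, each finite set $X\subseteq\Upsilon$ carries an electrical network whose effective resistance is $\Fd$. A \emph{piece} $P$ is a component of the complement in $\Upsilon$ of a finite set, so its relative boundary $\partial P$ is finite. It has an internal resistance metric $\Fd^P$ on $\ol P$. Every finite set is contained in a finite $X\supseteq\partial P$ whose network has no edge from $P$ to $\Upsilon\setminus\ol P$, and whose subnetwork on $X\cap\ol P$ has effective resistance $\Fd^P$ \cite[Section~6.2]{MYb}. Any two concentric circles in $D$ are separated in $\Upsilon$ by finitely many points lying between them. We let $\Fd^W(x,y)$ be the infimum of $\Fd^P(x,y)$ over the pieces with $x,y\in\ol P\subseteq W$.

In both cases $\Fd^W$ is almost surely a function of $(\Gamma|_W,\Upsilon\cap W)$ that does not depend on $D$. It is invariant under translations, and scaling space by $s$ multiplies it by $s^\beta$.

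\textbf{A priori bounds.} Almost surely, for every gasket, every compact $K\subseteq D$, every $a>0$, and all small $\eps$,
\begin{align}
 N_\eps(Q)&\le\eps^{-a}&&\text{for every square $Q\subseteq K$ of side $\eps$},\label{eq:cover}\\
 |x-y|&\le\eps^{1-a}&&\text{whenever $x\in\Upsilon\cap K$ and $\Fd(x,y)<\eps^\beta$}.\label{eq:holder}
\end{align}
For $\kappa>4$ these are proved in \cite{MYa,MYb}. They are the two bounds that \cite[Section~4.2]{MY26} also quotes from those papers. For $\kappa<4$, \eqref{eq:holder} is the lower H\"older bound in \cite[Section~2]{MT}. To obtain \eqref{eq:cover} in that case, divide $Q$ into squares of side $r=\eps^{1+a/3}$. The number of crossings of an annulus \cite{BW} and the internal diameters \cite[Lemma~2.24]{MT} have all moments. So by scaling and a union bound, the part of $\Upsilon$ in each small square is a union of at most $r^{-o(1)}$ sets of $\Fd$-diameter at most $r^{\beta-o(1)}<\eps^\beta$.

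\section{The gasket near a point}\label{se:onepoint}

In this section we prove Proposition~\ref{pr:onepoint}. We first show that removing large loops leaves a large domain around $0$. We then show that, after the natural reweighting, this domain forgets $D$.

Let $D\in\FD$, and let $U\ni0$ be as in the restriction property. Let $V_U$ be the component of $U^*$ containing $0$, with $V_U=\varnothing$ if $0\notin U^*$. Put
\[
 \wh V_U=\begin{cases}V_U&\text{if }V_U\ne\varnothing,\\ H&\text{otherwise,}\end{cases}
 \qquad \rho_U=\rad(\wh V_U).
\]
The domain $\wh V_U$ always contains $H$, and it increases with $U$. When $U=B_r$ we write $V_r$, $\wh V_r$ and $\rho_r$. If $\ol{B_r}\subseteq V_U$, these objects are the same whether they are computed from $\Gamma$ or from $\Gamma_{V_U}$.

\subsection{Removing large loops}

\begin{lemma}\label{le:onestep}
There is $\eta_0\in(0,1/2)$ such that $\E_\D[\rho_{1/10}^{-\alpha-\eta_0}]<\infty$.
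\end{lemma}

\begin{proof}
If $\rho_{1/10}<\eps<1/10$, then an outermost loop meets both $B_\eps$ and $\partial B_{1/10}$. For $\kappa\le4$ the lemma therefore follows from \eqref{eq:twoarm} and $\alpha<1-\kappa/8$.

Let $\kappa>4$. By \eqref{it:circuit} there is $t_0$ with $\p[t_0<T,\ D_{t_0}\subseteq B_{1/20}]>0$. Let $\tau=T\wedge\inf\{t\ge t_0:\theta_t=0\}$. Then the event $\{\tau<T,\ D_\tau\subseteq B_{1/20}\}$, which we call success, has positive probability. By \eqref{it:excursion}, $\E[e^{\lambda\tau}]<\infty$ for $\lambda<1-\kappa/8$.

By \eqref{it:renew}, $\Phi(p)\,\E[e^{p\tau};\tau<T]\le\Phi(p)$ for $p<\alpha$, so $\E[e^{\alpha\tau};\tau<T]\le1$. Discarding the event of success makes this inequality strict. Hence, for some $\lambda$ slightly larger than $\alpha$,
\[
 q=\E[e^{\lambda\tau};\ \tau<T,\text{ no success}]<1 .
\]
If $\tau<T$ and there is no success, map $D_\tau$ to $\D$ and repeat. Let $\tau^*$ be the total time until the first success or until $T$. The attempts are independent, so $\E[e^{\lambda\tau^*}]\le\E[e^{\lambda\tau}]/(1-q)<\infty$.

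If $\tau^*=T$, then $D_{\tau^*}=H$. Otherwise $D_{\tau^*}\subseteq B_{1/20}$ by the Schwarz lemma, and $D_{\tau^*}\subseteq V_{1/10}$ by \eqref{it:renew}. In both cases $\rho_{1/10}\ge e^{-\tau^*}/4$.
\end{proof}

\begin{lemma}\label{le:moment}
Let $0<\eta\le\eta_0$. Uniformly in $D\in\FD$ and $r<\rad(D)$,
\begin{equation}\label{eq:moment}
 \E_D[\rho_r^{-\alpha-\eta}]\lesssim r^{-\eta}\CR(D)^{-\alpha}.
\end{equation}
Moreover, for every $U\ni0$ as above,
\begin{equation}\label{eq:mass}
 \E_D[\CR(V_U)^{-\alpha};\ V_U\ne\varnothing]=\CR(D)^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\alpha+\eta$. Define $W_0=D$, $r_0=\rad(D)$, and
\[
 W_{n+1}=V_{r_n/2},\qquad r_{n+1}=\rho_{r_n/2}.
\]
Let $\CF_n$ be generated by $(W_i,r_i)_{i\le n}$. If $W_n\ne\varnothing$, then $r_n=\rad(W_n)$, and given $\CF_n$ the configuration in $W_n$ is a $\CLE_\kappa$. The normalized conformal map $\D\to W_n$ sends $B_{1/10}$ into $B_{r_n/2}$, by the growth theorem. Thus Lemma~\ref{le:onestep} and conformal invariance give
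\[
 \E[r_{n+1}^{-\lambda}\mid\CF_n]\lesssim r_n^{-\lambda}.
\]
This also holds if $W_n=\varnothing$, since then $r_m=\rad(H)$ for all $m\ge n$.

Let $N$ be the last $n$ such that $W_n\ne\varnothing$ and $r_n\ge r$. Note that $\{n\le N\}\in\CF_n$. Either $W_{N+1}=\varnothing$ or $r_{N+1}<r$, and in both cases $r_{N+2}\le\rho_r$. Up to time $N$, the numbers $r_n$ at least halve at each step and are at least $r\vee\rad(H)$. Therefore, using \eqref{eq:ssw} in the last step,
\[
 \E[\rho_r^{-\lambda}]\le\E\sum_{n\le N}r_{n+2}^{-\lambda}
 \lesssim\E\sum_{n\le N}r_n^{-\lambda}
 \lesssim\E[(r\vee\rad(H))^{-\lambda}]
 \lesssim r^{-\eta}\CR(D)^{-\alpha}.
\]
This is \eqref{eq:moment}. For $0<p<\alpha$, the restriction property gives
\[
 \Phi(p)\CR(D)^{-p}=\Phi(p)\,\E_D[\CR(V_U)^{-p};V_U\ne\varnothing]+\E_D[\CR(H)^{-p};V_U=\varnothing].
\]
The last term is at most $\E_D[\rho_U^{-p}]$, which is bounded in $p$ by \eqref{eq:moment}. Dividing by $\Phi(p)$ and letting $p\uparrow\alpha$ proves \eqref{eq:mass}.
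\end{proof}

\subsection{Forgetting the domain}

By \eqref{eq:mass}, the formula
\[
 \pi_{D,U}(g)=\CR(D)^\alpha\,\E_D[\CR(V_U)^{-\alpha}g(V_U);\ V_U\ne\varnothing]
\]
defines a probability measure on $\FD$. This construction commutes with conformal maps fixing $0$. We write $\pi_{D,r}$ when $U=B_r$ with $r<\rad(D)$. By \eqref{eq:moment},
\begin{equation}\label{eq:tight}
 \int(r/\rad(V))^{\eta_0}\,\pi_{D,r}(dV)\lesssim1 .
\end{equation}
Since $V\subseteq B_r$, the laws of $V/r$ under the measures $\pi_{D,r}$ form a tight family on $\FD$. The set $V_r$ is determined by the loops and the gasket in any neighborhood of $\ol{B_r}$, and the weights are uniformly integrable by \eqref{eq:moment}. Continuity in the domain therefore shows that
\begin{equation}\label{eq:cont}
 D\mapsto\pi_{D,r}\ \text{ is continuous in total variation on }\{\rad>r\}.
\end{equation}

Call a measurable function $u\colon\FD\to[0,1]$ \emph{harmonic} if $u(D)=\pi_{D,U}(u)$ for all $U,D\in\FD$ with $U\Subset D$.

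\begin{lemma}\label{le:liouville}
Every harmonic function is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, the family of all harmonic functions is equicontinuous. If it contains $u$, then it contains $u_r=u(r\,\cdot)$ for all $r>0$.

Let $\varphi\colon\D\to D$ be conformal with $\varphi(0)=0$ and $\varphi'(0)=t>0$, and put $\varphi_r(z)=\varphi(rz)/r$. Harmonicity for the pairs $(D,\varphi(B_r))$ and $(B_t,B_{tr})$ gives
\[
 u(D)-u(B_t)=\int\bigl[u_r(\varphi_r(V/r))-u_r(tV/r)\bigr]\,\pi_{\D,r}(dV).
\]
As $r\to0$, $\varphi_r(z)\to tz$ uniformly on $\D$. By tightness and equicontinuity, the right side tends to $0$. Thus $u(D)=h(\log\CR(D))$ for a bounded continuous function $h$.

Fix $r\in(0,1)$, and let $Y=\log\CR(V)$ with $V$ of law $\pi_{\D,r}$. By scaling, $h(s)=\E[h(s+Y)]$ for all real $s$. The Choquet--Deny theorem \cite{CD60} says that a bounded continuous solution of this equation has every point of the support of $Y$ as a period. Taking $r=1/t$, we see that for each $t>1$ the function $u$ equals $u(B_t)$ almost everywhere for $\pi_{B_t,1}$. By \eqref{eq:cont}, the measures $\pi_{B_t,1}$ and $\pi_{B_{t'},1}$ are not mutually singular when $t'$ is close to $t$. So $h$ is locally constant on $(0,\infty)$. It has a nonzero period, so it is constant.
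\end{proof}

\begin{lemma}\label{le:mixing}
For each $\eps>0$ there is $L\ge3$ such that $\|\pi_{D,r}-\pi_{D',r}\|\le\eps$ whenever $D,D'\supseteq B_{Lr}$.
\end{lemma}

\begin{proof}
Let $r_n\to0$, and let $g_n\colon\FD\to[0,1]$ be measurable. Set $u_n(D)=\pi_{D,r_n}(g_n)$ if $\rad(D)>r_n$, and $u_n(D)=0$ otherwise. By scaling, it suffices to show that a subsequence of $(u_n)$ converges to a constant uniformly on $\{\rad\ge2\}$.

The restriction property gives the inequality of measures
\[
 \pi_{D,r_n}\ge\int_{\{\rad(V)>r_n\}}\pi_{V,r_n}\,\pi_{D,U}(dV).
\]
Comparing total masses, we get
\begin{equation}\label{eq:almost}
 |u_n(D)-\pi_{D,U}(u_n)|\le\pi_{D,U}(\rad\le r_n).
\end{equation}
The right side tends to $0$. For $U=B_r$ it is $O((r_n/r)^{\eta_0})$, uniformly in $D$. With \eqref{eq:cont}, this shows that $u_n(D')-u_n(D)\to0$ as $n\to\infty$ and $D'\to D$. By the Arzel\`a--Ascoli argument, a subsequence of $(u_n)$ converges uniformly on compact sets. The limit is harmonic by \eqref{eq:almost}, hence constant. Finally, \eqref{eq:almost} with $U=B_1$ and the tightness of the measures $\pi_{D,1}$ make the convergence uniform on $\{\rad\ge2\}$.
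\end{proof}

\subsection{The one-point estimate}

Iterating Lemma~\ref{le:mixing} produces a rate.

\begin{proof}[Proof of Proposition~\ref{pr:onepoint}]
Assume $|F|\le1$. Let $u(D)=\CR(D)^\alpha\E_D[F]$ if $D\supseteq B_3$, and $u(D)=0$ otherwise. Then $|u|\lesssim1$ by \eqref{eq:ssw}. If $V_r\supseteq B_3$, then $F$ can be computed from $\Gamma_{V_r}$. If $V_r\not\supseteq B_3$ and $F\ne0$, then $\rho_r<3$. Hence, for $D\supseteq B_3$ and $r<\rad(D)$,
\begin{equation}\label{eq:step}
 |u(D)-\pi_{D,r}(u)|\le\CR(D)^\alpha\,\p_D[\rho_r<3]\lesssim r^{-\eta_0}.
\end{equation}
Let $\omega(s)$ be the oscillation of $u$ on $\{\rad\ge s\}$. It suffices to find $M,\eta>0$, independent of $F$, such that $\omega(s)\le Ms^{-\eta}$ for all $s>0$. Then $\nu(F)$ is the limit of $u(D)$ as $\rad(D)\to\infty$.

Let $\eps$ and $L$ be as in Lemma~\ref{le:mixing}, let $r\ge1$, and let $D,D'\supseteq B_{Lr}$. Couple $V\sim\pi_{D,r}$ and $V'\sim\pi_{D',r}$ so that $\p[V\ne V']\le\eps$, and let $R=\rad(V)\wedge\rad(V')\le r$. Suppose that $\eta\le\eta_0/2$ and that $\omega(s)\le Ms^{-\eta}$ for $s\le r$. By \eqref{eq:step}, the Cauchy--Schwarz inequality and \eqref{eq:tight},
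\[
 |u(D)-u(D')|\le C_1r^{-\eta_0}+\E[\omega(R);V\ne V']\le(C_1+C_2M\sqrt\eps)\,r^{-\eta},
\]
where $C_1,C_2$ depend only on $\kappa$. Choose $\eps$ with $C_2\sqrt\eps\le1/4$, then $\eta\le\eta_0/2$ with $L^\eta\le2$, and then $M\ge4C_1$ so large that the desired bound holds for $s\le L$. The display gives $\omega(Lr)\le M(Lr)^{-\eta}$. By induction the bound holds for $s\le L^n$, for every $n$.
\end{proof}

By \eqref{eq:ssw}, we have $|\nu(F)|\lesssim\|F\|_\infty$, and
\begin{equation}\label{eq:positive}
 \nu(F)>0\quad\text{if $F\ge0$ and $F=1$ whenever $\Upsilon\cap B_{1/4}\ne\varnothing$.}
\end{equation}

\section{Convergence of the approximations}\label{se:convergence}

We now prove Proposition~\ref{pr:lln} and deduce Theorem~\ref{th:main}. Throughout, $\eta\le\eta_0/2$ is the exponent just obtained, $\lambda=\alpha+\eta<1$, and $\gamma=\eta/2$. We write $Q_0=[-\frac12,\frac12]^2$, and $F^\square$ for the indicator of $\{Q_0\cap\Upsilon\ne\varnothing\}$.

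\subsection{Setup}

Every loop is the $n$th loop around some rational point. It is therefore enough to consider one gasket $\Upsilon$ as in Proposition~\ref{pr:lln}. Let $Z$ be its outer boundary, and let $O$ be the inside of $Z$, with $O=D$ for the exterior gasket. Given $Z$, the components of $O$ carry independent nested CLEs, and $\Upsilon$ is the union of $Z$ and their exterior gaskets. For $z\notin O$ we have $\dist(z,\Upsilon)=\dist(z,Z)$. The next lemma is all that we need to know about $Z$.

\begin{lemma}\label{le:boundary}
Almost surely, $\dist(\cdot,Z)^{-\lambda}$ is locally integrable in $D$.
\end{lemma}

\begin{proof}
This is clear for $Z=\partial D$. We show that it passes from $Z$ to each outermost loop $\CL$ in $O$ of diameter larger than a given $2s>0$. For $z\notin O$ we have $\dist(z,\CL)\ge\dist(z,Z)$. For $z\in O$, let $r=s\wedge\frac12\dist(z,Z)$, and let $\rho_r(z)$ be defined like $\rho_r$ but around $z$. The loop $\CL$ is not contained in $B(z,r)$, so $\dist(z,\CL)\ge\rho_r(z)$. By \eqref{eq:moment},
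\[
 \E[\rho_r(z)^{-\lambda}\mid Z]\lesssim s^{-\lambda}+\dist(z,Z)^{-\lambda},
\]
and Fubini's theorem completes the induction.
\end{proof}

From now on $\E$ is the conditional expectation given $Z$. By \eqref{eq:intensity}, Lemma~\ref{le:boundary} and H\"older's inequality, every Borel set $A\subseteq K$ satisfies
\begin{equation}\label{eq:smallsets}
 \E[\mu(A)]=\int_{A\cap O}\CR(z,O)^{-\alpha}\,dz\lesssim\leb(A)^{\eta/\lambda}\lesssim\leb(A)^\gamma .
\end{equation}

\subsection{The law of large numbers}

\begin{proof}[Proof of Proposition~\ref{pr:lln}]
Assume $|F|\le1$. Let $\ell=2^{-j}$ with $j\ge0$, and let $U$ be $O$ with the grid lines of mesh $\ell$ removed. Apply the restriction property in each component of $O$. Let $U^*$ be the remaining open set, and let $\CG_j$ be generated by the removed loops.

\emph{Step 1: the conditional mean of $\mu$.} Define
\[
 \begin{aligned}
 G(z)&=\CR(z,U^*)^{-\alpha},&\rho(z)&=\dist(z,\partial U^*)&&\text{for }z\in U^*,\\
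 G(z)&=0,&\rho(z)&=\dist(z,\Upsilon)&&\text{for }z\notin U^*,
 \end{aligned}
\]
and let $M_j=\int_AG(z)\,dz$. By \eqref{eq:intensity}, $M_j=\E[\mu(A\cap U^*)\mid\CG_j]$. By \eqref{eq:mass}, $\E[M_j]=\E[\mu(A)]<\infty$. Hence $M_j=\E[\mu(A)\mid\CG_j]$. Every outermost loop is removed for $j$ large, so $M_j\to\mu(A)$ in $L^1$.

For $z\in U$, apply \eqref{eq:moment} around $z$ with $r=\frac12\dist(z,\partial U)$. By monotonicity in $U$, this gives
\[
 \E[\rho(z)^{-\lambda}]\lesssim\dist(z,\partial U)^{-\eta}\dist(z,Z)^{-\alpha}.
\]
For $z\notin O$ we have $\rho(z)=\dist(z,Z)$. Since $\partial U$ lies in the union of $Z$ and the grid, and $\lambda<1$, Lemma~\ref{le:boundary} gives $\int_K\dist(z,\partial U)^{-\lambda}dz\lesssim\ell^{-\lambda}$. H\"older's inequality now yields
\begin{equation}\label{eq:rho}
 \E\int_K\rho(z)^{-\lambda}\,dz\lesssim\ell^{-\eta}.
\end{equation}

\emph{Step 2: the conditional mean of the sum.} Call a $\delta$-square $Q\subseteq A$ \emph{good} if $B(z_Q,3\delta)\subseteq U^*$, and \emph{bad} otherwise. This is determined by $\CG_j$. If $Q$ is good, Proposition~\ref{pr:onepoint} in the rescaled component of $U^*$ containing $Q$ gives
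\[
 \bigl|\delta^d\E[F_Q\mid\CG_j]-\nu(F)\delta^2G(z_Q)\bigr|\lesssim\delta^{2+\eta}\rho(z_Q)^{-\lambda}.
\]
For $z\in Q$ we have $\rho(z)\asymp\rho(z_Q)\ge3\delta$ and $|G(z)-G(z_Q)|\lesssim\delta\rho(z)^{-1-\alpha}\lesssim\delta^\eta\rho(z)^{-\lambda}$. So
\begin{equation}\label{eq:good}
 \Bigl|\delta^d\E[F_Q\mid\CG_j]-\nu(F)\int_QG\Bigr|\lesssim\delta^\eta\int_Q\rho^{-\lambda}.
\end{equation}
If $Q$ is bad, then $\rho\le4\delta$ on $Q\cap U^*$. If also $F_Q\ne0$, then $\Upsilon$ meets $B(z_Q,3\delta)$, so $\rho\le4\delta$ on all of $Q$. Since $G\le\rho^{-\alpha}$, every bad square satisfies
\begin{equation}\label{eq:bad}
 \delta^d|F_Q|+\int_QG\lesssim\delta^\eta\int_Q\rho^{-\lambda}.
\end{equation}

\emph{Step 3: the fluctuations.} Given $\CG_j$, the variables $F_Q$ and $F_{Q'}$ of two good squares are independent unless the squares lie in the same cell of the grid. There are $O(\delta^{-2}(\ell/\delta)^2)$ such pairs. The conditional variance of $\delta^d\sum_{Q\text{ good}}F_Q$ is therefore $O(\ell^2\delta^{-2\alpha})$. Together with \eqref{eq:rho}--\eqref{eq:bad}, this gives
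\begin{equation}\label{eq:main}
 \E|S_\delta(F,A)-\nu(F)M_j|\lesssim(\delta/\ell)^\eta+\ell\delta^{-\alpha}.
\end{equation}
Choose $j$ with $\ell\asymp\sqrt\delta$. The right side is then $O(\delta^\gamma)$, because $\gamma<1/2-\alpha$.

It remains to replace $M_j$ by $\mu(A)$. The set $A$ is also a union of $4^{-n}\delta$-squares. Apply \eqref{eq:main} with this mesh and with $F^\square$, once for $j+n$ and once for $j+n+1$. As $\nu(F^\square)>0$, we get $\E|M_{j+n+1}-M_{j+n}|\lesssim(4^{-n}\delta)^\gamma$. Summing over $n\ge0$ gives $\E|\mu(A)-M_j|\lesssim\delta^\gamma$.
\end{proof}

Fix $B\in\CS$, and let $K\subseteq D$ be a compact neighborhood of $B$. If a union $A\subseteq K$ of $\delta$-squares differs from $B$ by a set of area $O(\delta)$, then Proposition~\ref{pr:lln} and \eqref{eq:smallsets} give
\begin{equation}\label{eq:llnB}
 \E|S_\delta(F,A)-\nu(F)\mu(B)|\lesssim\|F\|_\infty\delta^\gamma .
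\end{equation}

\subsection{The Euclidean approximations}

\begin{proof}[Proof of Theorem~\ref{th:main} for \eqref{it:box}--\eqref{it:mink}]
In the three cases, take $F$ to be $F^\square$, the indicator of $\{2Q_0\cap\Upsilon\ne\varnothing\}$, and $\leb\{z\in Q_0:\dist(z,\Upsilon)<1\}$, respectively. Then $c=\nu(F)$ is positive by \eqref{eq:positive}. In the first two cases $\mu_\delta(B)=S_\delta(F,B)$. In the third,
\[
 S_\delta(F,A^-)\le\mu_\delta(B)\le S_\delta(F,A^+),
\]
where $A^-$ is the union of the $\delta$-squares with $3Q\subseteq B$ and $A^+$ is the union of those with $3Q\cap B\ne\varnothing$. Thus $\E|\mu_\delta(B)-c\mu(B)|\lesssim\delta^\gamma$ by \eqref{eq:llnB}. By Markov's inequality and the Borel--Cantelli lemma, the error is almost surely $O(\delta^{\gamma/2})$ along $\delta=2^{-k/m}$, for each fixed $m\in\N$. In case \eqref{it:mink}, the area of the $\delta$-neighborhood is monotone in $\delta$, so letting $m\to\infty$ gives the unrestricted limit.
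\end{proof}

\subsection{The covering numbers}

Covering numbers are not exactly local, particularly for the resistance metric. The next lemma controls the error.

\begin{lemma}\label{le:local}
Almost surely, for each $a>0$ and all small $\delta$, the following holds. For all $z\in K$ and distinct $x,y\in\Upsilon\cap B(z,\delta)$, with $W=B(z,3\delta)$,
\[
 \frac1{\Fd(x,y)}\le\frac1{\Fd^W(x,y)}+\delta^{-\beta-a}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Fd(x,y)<\delta^{\beta+a}$. For the geodesic metric, \eqref{eq:holder} shows that paths from $x$ of length less than $\delta^{\beta+a}$ stay in $W$. So $\Fd^W(x,y)=\Fd(x,y)$.

For the resistance metric, choose a piece $P\ni x$ with $\ol P\subseteq W$ and $\partial P\cap B(z,2\delta)=\varnothing$. We work in a finite network $X\supseteq\partial P\cup\{x,y\}$ as in Section~\ref{se:metrics}, with Dirichlet energy $\CE$. Let $b>0$ be small and put $\Delta=\delta^{\beta(1+b)}$. By \eqref{eq:cover} with $\eps=\delta^{1+b}$, we can split $\partial P$ into $O(\delta^{-4b})$ classes of $\Fd$-diameter at most $2\Delta$. By \eqref{eq:holder}, $\Fd(x,v)\ge8\Delta$ for all $v\in\partial P$.

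Choose one point $v$ in each class, and let $g_v$ be the potential with $g_v(x)=1$ and $g_v(v)=0$. Then $\CE(g_v)\le1/(8\Delta)$. For $v'$ in the class of $v$, we have $g_v(v')^2\le\Fd(v,v')\CE(g_v)\le1/4$. Hence $g=(2\min_vg_v-1)_+$ equals $1$ at $x$ and vanishes on $\partial P$. The energy of a minimum is at most the sum of the energies, so $\CE(g)\lesssim\delta^{-4b}/\Delta$. For $b$ small, this gives $\CE(g)\le\delta^{-\beta-a}$.

If $y\in\ol P$, let $f$ be the potential in the subnetwork $X\cap\ol P$ with $f(x)=1$ and $f(y)=0$. Otherwise let $f=1$. In both cases its energy in the subnetwork is at most $1/\Fd^W(x,y)$. Extend $f\wedge g$ by zero outside $\ol P$. This adds no energy, since $g=0$ on $\partial P$. The resulting function is $1$ at $x$ and $0$ at $y$, and its energy is at most $1/\Fd^W(x,y)+\CE(g)$. The Dirichlet principle gives the claim.
\end{proof}

For $t\in(0,1)$, let $n^t$ be the least number of sets $\{y:\Fd^{B_3}(x,y)<t^\beta\}$ that cover $Q_0\cap\Upsilon$. Then
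\[
 F^t=\min(t^dn^t,\,t^{-1})
\]
is an observable. By translation invariance and scaling, for a $\delta$-square $Q$ the corresponding number $n^t_Q$ is almost surely the least number of $\Fd^{B(z_Q,3\delta)}$-balls of radius $(t\delta)^\beta$ that cover $Q\cap\Upsilon$.

\begin{lemma}\label{le:blocks}
There is $\sigma>0$ such that, for any deterministic sequences $\eps_k\asymp2^{-k}$ and $t_k\asymp2^{-\gamma k/4}$, almost surely
\[
 \mu_{\eps_k}(B)=\nu(F^{t_k})\,\mu(B)+O(2^{-\sigma k}).
\]
\end{lemma}

\begin{proof}
We drop the index $k$ and take $k$ large. By the Borel--Cantelli lemma, nonnegative variables of mean $O(t^b)$ are almost surely at most $t^{b-o(1)}$. If $\delta\asymp\eps/t$, then $t^{-1}\delta^\gamma\lesssim t$. So for such $\delta$, and $A$ as in \eqref{eq:llnB}, almost surely
\begin{equation}\label{eq:blocksum}
 |S_\delta(F^t,A)-\nu(F^t)\mu(B)|\le t^{1-o(1)}.
\end{equation}

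\emph{Upper bound.} Take $\delta=\eps/t$, and let $A$ be the union of the $\delta$-squares meeting $B$. For each of them, $N_\eps(Q)\le n^t_Q$ because internal distances dominate $\Fd$. Also $t^dN_\eps(Q)\le t^{-\alpha-o(1)}\le t^{-1}$ by \eqref{eq:cover}. Thus $t^dN_\eps(Q)\le F^t_Q$, and
\[
 \mu_\eps(B)\le\eps^d\sum_{Q\subseteq A}N_\eps(Q)\le S_\delta(F^t,A)\le\nu(F^t)\mu(B)+t^{1-o(1)}.
\]

\emph{Lower bound.} Take $\delta=(1+t^{\beta/2})\eps/t$, and let $A$ be the union of the $\delta$-squares contained in $B$. Consider a cover of $B\cap\Upsilon$ by $N_\eps(B)$ balls of radius $\eps^\beta$. By \eqref{eq:holder}, each has Euclidean diameter at most $\sqrt t\,\delta$. If the ball with center $x$ contains a point $y\ne x$ of a square $Q\subseteq A$, then Lemma~\ref{le:local} gives
\[
 \frac1{\Fd^{B(z_Q,3\delta)}(x,y)}>\eps^{-\beta}\bigl(1-t^{\beta-o(1)}\bigr)\ge(t\delta)^{-\beta}.
\]
So $n^t_Q$ is at most the number of balls of the cover that meet $Q$.

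Let $\Sigma$ be the set of points of $B$ within distance $\sqrt t\,\delta$ of the grid lines of mesh $\delta$. Each ball meets at most four squares. If it meets more than one, then its intersection with $B$ lies in $\Sigma$. Since the cover is minimal, there are at most $N_\eps(\Sigma)$ such balls. Therefore
\begin{equation}\label{eq:lower}
 S_\delta(F^t,A)\le(t\delta)^d\sum_{Q\subseteq A}n_Q^t\le(1+t^{\beta/2})^d\bigl(\mu_\eps(B)+3\eps^dN_\eps(\Sigma)\bigr).
\end{equation}
The union $\Sigma'$ of the $\eps$-squares meeting $\Sigma$ has area $O(\sqrt t)$. By Proposition~\ref{pr:lln} and \eqref{eq:smallsets}, $\E[S_\eps(F^\square,\Sigma')]\lesssim t^{\gamma/2}$. With \eqref{eq:cover}, this gives $\eps^dN_\eps(\Sigma)\le t^{\gamma/2-o(1)}$. The same argument with $B$ in place of $\Sigma$ gives $\mu_\eps(B)\le t^{-o(1)}$. Combining \eqref{eq:blocksum} and \eqref{eq:lower}, we obtain
\[
 \nu(F^t)\mu(B)\le\mu_\eps(B)+t^{(\beta\wedge\gamma)/2-o(1)}.
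\]
The lemma follows with any $\sigma<\gamma(\beta\wedge\gamma)/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for \eqref{it:geo} and \eqref{it:res}]
Let $t_k=2^{-\gamma k/4}$ and $c_k=\nu(F^{t_k})$. These numbers depend only on $\kappa$ and on the metric. Apply Lemma~\ref{le:blocks} to the exterior gasket with $\eps_k=2^{-k}$, once with $t_k$ and once with $t_{k+1}$. Subtracting gives $(c_{k+1}-c_k)\mu(B)=O(2^{-\sigma k})$ almost surely. Since $\mu(B)>0$ with positive probability, there is $c\in[0,\infty)$ such that $c_k=c+O(2^{-\sigma k})$.

Lemma~\ref{le:blocks} now shows that for every gasket and every sequence $\eps_k\asymp2^{-k}$, almost surely
\begin{equation}\label{eq:final}
 \mu_{\eps_k}(B)=c\,\mu(B)+O(2^{-\sigma k}).
\end{equation}
Taking $\eps_k=2^{-k-i/m}$ for $0\le i<m$ gives convergence along $2^{-k/m}$. Since $N_\eps(B)$ is monotone in $\eps$, letting $m\to\infty$ gives the unrestricted limit.

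It remains to see that $c>0$. By \eqref{eq:holder}, for each $a>0$ and all small $\eps$, a ball of radius $\eps^\beta$ that meets $B$ meets at most four dyadic squares of any given side larger than $2\eps^{1-a}$. Case \eqref{it:box} of the theorem therefore gives $N_\eps(B)\ge\eps^{-d+o(1)}$ on the event $\{\mu(B)>0\}$. On this event $\mu_\eps(B)\ge\eps^{o(1)}$, which would contradict \eqref{eq:final} if $c$ were zero.
\end{proof}

\end{document}
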